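\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem*{teo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
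\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\I}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Stable bundles in large dimension]{Cokernel bundles and the Dr\'ezet--Le Potier problem in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which pairs of rational numbers $(\mu,\Delta)$ are the slope and the discriminant of a stable bundle on $\PP^N$. We prove that, for $0\le\mu<1$, a pair occurs in rank at least two on some projective space if and only if $\Delta>\mu(1-\mu)/2$, and that it then occurs in every large dimension. More precisely, for $N\ge3$ the discriminants of the stable bundles of slope $\mu$ fill a rational half-line, whose endpoint is $\frac{N+1}{2(N-1)}\mu(1-\mu)+O_\mu(N^{-2})$. The bundles are built from tensor products of cokernel bundles.
\end{abstract}

\maketitle

\section{Introduction}
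This paper deals with the existence of slope stable vector bundles on the complex projective space $\PP^N$. The two basic invariants of a bundle $E$ are its slope and its discriminant,
\[
\mu(E)=\frac{c_1(E)}{\rk E},\qquad
\Delta(E)=\frac{\mu(E)^2}{2}-\frac{\ch_2(E)}{\rk E},
\]
and we want to know which values they take on stable bundles.

On $\PP^2$ the answer is due to Dr\'ezet and Le Potier \cite{DLP}. Apart from the exceptional bundles, the possible pairs $(\mu,\Delta)$ are those lying on or above a fractal curve, which is contained in the strip $\frac12\le\Delta\le1$.

In higher dimension the known results are more partial. Bogomolov's inequality gives $\Delta\ge0$, and Maruyama \cite{Maruyama} constructs stable bundles with large discriminant. On $\PP^3$ there are stronger inequalities, see for example \cite{Li}. Stability is also known for various {\em cokernel bundles}
\begin{equation}\label{coker}
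0\rightarrow E^s\rightarrow F^t\rightarrow C\rightarrow 0.
\end{equation}
Brambilla \cite{Brambilla} gives a criterion for the simplicity of a generic such bundle and proves that exceptional Steiner bundles are stable. Other cases are treated by Bohnhorst and Spindler \cite{BS}, Coand\u a \cite{Coanda}, Macias Marques and Mir\'o-Roig \cite{MM}, and Coskun, Huizenga and Smith \cite{CHS}. For a fixed pair $(E,F)$, however, the invariants of the bundles \eqref{coker} lie on a single curve in the $(\mu,\Delta)$-plane.

We show that the problem has a simple answer when the dimension is allowed to grow. Let $\|\mu\|$ be the distance from $\mu$ to the nearest integer, and set
\[
\theta(\mu)=\|\mu\|\,(1-\|\mu\|).
\]
Our first result (Theorem \ref{limit} below) is the following
\begin{teo}
Let $\mu,\Delta\in\QQ$. There is a stable bundle of rank at least two, with slope $\mu$ and discriminant $\Delta$, on some projective space if and only if
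\[
\Delta>\tfrac12\,\theta(\mu).
\]
In this case there is such a bundle on $\PP^N$ for every large $N$.
\end{teo}

This follows from a statement in fixed dimension. Let $\delta_N(\mu)$ be the infimum of the discriminants of the stable bundles of slope $\mu$ on $\PP^N$, and put
\[
P_N(\mu)=\frac{N+1}{2(N-1)}\,\theta(\mu).
\]
Theorem \ref{main} states that, for $N\ge3$, every rational $\Delta>\delta_N(\mu)$ occurs, and that
\begin{equation}\label{estimate}
P_N(\mu)\ \le\ \delta_N(\mu)\ \le\ P_N(\mu)+\frac{c}{N\max\{1,N\|\mu\|\}}
\end{equation}
for an absolute constant $c$. Thus, away from the integer slopes, the analogue of the Dr\'ezet--Le Potier curve lies within $O(N^{-2})$ of a parabola. When $N\mu$ is an integer we obtain an exact criterion (Corollary \ref{exact}). For $\mu\notin\ZZ$ we also find the dimension from which a given pair $(\mu,\Delta)$ starts to occur, up to an additive constant that depends only on $\mu$ (Corollary \ref{threshold}).

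The lower bound in \eqref{estimate} combines two classical tools: L\"ubke's proof of Bogomolov's inequality \cite{Lubke}, and the Atiyah--Bott bound for the Yang--Mills functional on a curve \cite{AB}. Our main contribution is the converse, which uses two families of cokernel bundles. The first, with $E=\wedge^{k-1}Q$ and $F=\wedge^kQ$ for $Q=T_{\PP^N}(-1)$, gives a fine net of points close to the parabola. The second has very small invariants, which vary through all the rational points of an arc. Its stability comes from an arithmetic argument of the kind used in Theorem 8.1 of \cite{Brambilla}. We then show that tensor products of these bundles can be made stable, and this lets us reach any prescribed pair exactly.

We do not obtain a full analogue of \cite{DLP}. For fixed $N$ and $N\mu\notin\ZZ$ we only estimate $\delta_N(\mu)$, and we do not know whether the error term in \eqref{estimate} has the right order. Moreover, we prescribe neither the rank nor the higher Chern classes.

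Section 2 collects the notation and the known results that we need, and Section 3 contains the lower bound. Tensor products are treated in Section 4, and the two families of cokernel bundles in Sections 5 and 6. In Section 7 we prove the main theorems and give their applications.

\section{Preliminaries}
Let $V=\CC^{N+1}$ with $N\ge2$, and let $\PP^N$ be the space of lines in $V$. Stability always means slope stability, and Chern characters are identified with rational numbers. If $h$ is the hyperplane class, then
\[
\log\frac{\ch(E)}{\rk E}=\mu(E)\,h-\Delta(E)\,h^2+\cdots.
\]
Hence $\mu$ and $\Delta$ are additive on tensor products, and $\Delta$ is unchanged by twisting and by dualizing.

\begin{definition}
We denote by $\cS_N\subset\QQ^2$ the set of pairs $(\mu(E),\Delta(E))$, where $E$ is a stable vector bundle on $\PP^N$, and we set
$\delta_N(\mu)=\inf\{\Delta:(\mu,\Delta)\in\cS_N\}$.
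\end{definition}
The set $\cS_N$ is invariant under $\mu\mapsto\mu+1$ and $\mu\mapsto-\mu$.

\begin{example}\label{wedge}
The Euler sequence
\[
0\rightarrow\OO(-1)\rightarrow V\otimes\OO\rightarrow Q\rightarrow0
\]
gives $\mu(Q)=\frac1N$ and $\Delta(Q)=\frac{N+1}{2N^2}$. By the splitting principle, for $0\le k\le N$,
\[
\mu(\wedge^kQ)=\frac kN,\qquad
\Delta(\wedge^kQ)=\frac{k(N-k)}{N-1}\,\Delta(Q)=P_N\Big(\frac kN\Big).
\]
\end{example}

\begin{example}\label{twodeg}
Let $d\ge1$, and let $C$ be a bundle of slope $\mu$ with a resolution
\begin{equation}\label{res}
0\rightarrow\OO(-d)^a\oplus\OO(-d-1)^b\rightarrow\OO^t\rightarrow C\rightarrow0.
\end{equation}
Then $c_1(C)=ad+b(d+1)$ and
\begin{equation}\label{smalldelta}
\Delta(C)=\frac{\mu^2}{2}+\frac{ad^2+b(d+1)^2}{2\rk C}\le\frac{\mu^2+(d+1)\mu}{2}.
\end{equation}
\end{example}

\subsection{Syzygy bundles}
The next result is proved in \cite{Coanda} and \cite{MM}, where it is stated for the dual bundles.
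\begin{theorem}\label{syz}
Let $N\ge3$, $d\ge1$ and $N\le r\le\binom{N+d}{N}-1$. Then there is a stable bundle $G_{d,r}$ of rank $r$ on $\PP^N$ with resolution
\[
0\rightarrow\OO(-d)\rightarrow\OO^{r+1}\rightarrow G_{d,r}\rightarrow0.
\]
\end{theorem}

\subsection{Stable bundles}
A bundle is {\em polystable} if it is a direct sum of stable bundles of the same slope. Such a bundle is stable if and only if it is simple. We will use the following standard facts.
\begin{itemize}
\item[(F1)] A stable bundle on $\PP^N$ has a Hermitian--Einstein metric with respect to the Fubini--Study form (\cite{UY}).
\item[(F2)] Tensor products of polystable bundles are polystable, and so are their pull-backs under finite morphisms $\PP^N\to\PP^N$ (Section 3.2 of \cite{HL}).
\item[(F3)] If a semistable bundle restricts to $\bigoplus\OO(a_i)$ on a general line, with $a_1\ge a_2\ge\cdots$, then $a_i-a_{i+1}\le1$ (the Grauert--M\"ulich theorem, Section II.2.1 of \cite{OSS}).
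\item[(F4)] A bundle which is trivial on every line is trivial (Section I.3.2 of \cite{OSS}).
\end{itemize}
We also recall that a saturated subsheaf of a vector bundle is reflexive, and that an injective map between reflexive sheaves with the same rank and degree is an isomorphism.

\section{Restriction to lines}
In this section we bound the discriminant from below. Let $\omega$ be the Fubini--Study form, normalized so that lines have area $1$. If $E$ is a Hermitian holomorphic bundle with curvature $R$, we write
\[
\Theta=\frac{\sqrt{-1}}{2\pi}R-\mu(E)\,\omega\,\I.
\]
The first lemma is a special case of a result of \cite{AB}. We include its short proof.

\begin{lemma}\label{atiyahbott}
Let $E=\bigoplus_{i=1}^r\OO(a_i)$ be a bundle of slope $\mu$ on a line $\ell$, with any Hermitian metric, and write $\Theta=K\omega$. Then
\[
\int_\ell\tr(K^2)\,\omega\ \ge\ \sum_{i=1}^r(a_i-\mu)^2\ \ge\ r\,\theta(\mu).
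\]
\end{lemma}
\begin{proof}
Order the summands so that $a_1\ge\dots\ge a_r$, and let $\pi_i$ be the orthogonal projection onto the sum of the first $i$ of them. Since curvature decreases in holomorphic subbundles,
\[
\int_\ell\tr(\pi_iK)\,\omega\ge\sum_{j\le i}(a_j-\mu),
\]
with equality for $i=r$. Consider the Hermitian endomorphism
\[
\Phi=\sum_{i=1}^r(a_i-\mu)(\pi_i-\pi_{i-1})=\sum_{i<r}(a_i-a_{i+1})\pi_i+(a_r-\mu)\pi_r.
\]
Summing by parts we get
\[
\int_\ell\tr(\Phi K)\,\omega\ge\sum_i(a_i-\mu)^2=\int_\ell\tr(\Phi^2)\,\omega,
\]
and the first inequality follows by Cauchy--Schwarz. For the second, add up the inequalities $(a_i-\lfloor\mu\rfloor)(a_i-\lfloor\mu\rfloor-1)\ge0$.
\end{proof}

\begin{proposition}\label{lower}
Every stable bundle $E$ on $\PP^N$ satisfies $\Delta(E)\ge P_N(\mu(E))$. If $\rk E\ge2$, then moreover $\Delta(E)>0$.
\end{proposition}
\begin{proof}
Let $r=\rk E$, and give $E$ a Hermitian--Einstein metric, so that $\Theta\wedge\omega^{N-1}=0$. At a point $x$ choose a coframe in which
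\[
\omega=\sqrt{-1}\sum_a dz_a\wedge d\bar z_a,\qquad
\Theta=\sqrt{-1}\sum_{a,b}\Theta_{ab}\,dz_a\wedge d\bar z_b.
\]
Then $\Theta_{ba}$ is the adjoint of $\Theta_{ab}$, and $\sum_a\Theta_{aa}=0$. Setting $|\Theta|^2=\sum_{a,b}\tr(\Theta_{ab}\Theta_{ba})$, we have
\[
\tr(\Theta\wedge\Theta)\wedge\omega^{N-2}=-\frac{|\Theta|^2}{N(N-1)}\,\omega^N.
\]
The integral of the left-hand side is $2\ch_2(E)-r\mu(E)^2=-2r\Delta(E)$. Therefore
\begin{equation}\label{energy}
\int_{\PP^N}|\Theta|^2\,\omega^N=2N(N-1)\,r\,\Delta(E).
\end{equation}

Let $\ell$ be the line through $x$ with direction $v=(v_a)$, where $\sum|v_a|^2=1$. At $x$ we have $\Theta|_\ell=K\omega|_\ell$, with $K=K(x,\ell)=\sum\Theta_{ab}v_a\bar v_b$. The mean of $v_a\bar v_bv_c\bar v_d$ over the unit sphere is $(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{bc})/(N(N+1))$. Hence the mean of $\tr(K^2)$ over the lines through $x$ is $|\Theta|^2/(N(N+1))$.

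Now we average $\tr(K^2)$ over all the pairs $x\in\ell$, with respect to the unitarily invariant probability measure. By \eqref{energy} the result is $\frac{2(N-1)}{N+1}\,r\,\Delta(E)$. On the other hand, integrating first along each line and applying Lemma \ref{atiyahbott}, we see that it is at least $r\,\theta(\mu(E))$. This proves the inequality.

Finally, if $\Delta(E)=0$ then $\Theta=0$. By Lemma \ref{atiyahbott} the slope $\mu$ of $E$ is an integer and $E(-\mu)$ is trivial on every line. By (F4) it is trivial, and stability forces $r=1$.
\end{proof}

\section{Tensor products}
A tensor product of stable bundles is polystable, but its summands may have different discriminants. We avoid this by putting one factor in general position. Let $f:\PP^N\to\PP^N$ be the morphism which squares the coordinates.

\begin{lemma}\label{pullback}
Let $B$ be a stable bundle of slope $0$, not isomorphic to $\OO$. Then $f^*B$ is stable and $\HH^0(f^*B)=0$. Moreover, for any stable bundle $A$ of slope $0$, we have $\Hom(A,g^*f^*B)=0$ for general $g\in\SL(V)$.
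\end{lemma}
\begin{proof}
The sheaf $f_*\OO$ is the direct sum of $\OO$ and of line bundles of negative degree. The bundles $B$ and $B^*\otimes B$ are semistable of slope $0$, so their negative twists have no sections. The projection formula gives
\[
\HH^0(f^*B)=\HH^0(B)=0,\qquad \End(f^*B)=\End(B)=\CC.
\]
By (F2) it follows that $f^*B$ is stable.

By semicontinuity, the set of $g$ such that $\Hom(A,g^*f^*B)\ne0$ is closed. Suppose that it is the whole group. Then $g^*f^*B\cong A$ for all $g$, so $f^*B$ has the same splitting type on all lines. A coordinate line is mapped onto itself by $f$ with degree $2$, hence this splitting type consists of even numbers. By (F3) they are all equal, and so they are all zero. Then $f^*B$ is trivial by (F4), which contradicts $\HH^0(f^*B)=0$.
\end{proof}

\begin{proposition}\label{tensor}
If $E$ and $G$ are stable bundles on $\PP^N$, then $E\otimes g^*f^*G$ is stable for general $g\in\SL(V)$.
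\end{proposition}
\begin{proof}
By (F2) it is enough to show that this bundle is simple. Again by (F2), and since $E$ and $G$ are simple, we can write
\[
E^*\otimes E=\OO\oplus\bigoplus_iA_i,\qquad G^*\otimes G=\OO\oplus\bigoplus_jB_j,
\]
where the $A_i$ and the $B_j$ are stable of slope $0$ and not isomorphic to $\OO$. We have
\[
\End(E\otimes g^*f^*G)=\Hom\Big(\OO\oplus\bigoplus_iA_i,\ \OO\oplus\bigoplus_jg^*f^*B_j\Big).
\]
Here $\Hom(A_i,\OO)=0$. By Lemma \ref{pullback}, for general $g$ the only nonzero component is $\Hom(\OO,\OO)=\CC$.
\end{proof}

\begin{definition}
We denote by $\cT_N\subset\QQ^2$ the set of finite sums of vectors $(2\mu,4\Delta)$ with $(\mu,\Delta)\in\cS_N$.
\end{definition}
The set $\cT_N$ contains $(0,0)$, is closed under addition, and is invariant under a change of sign in the first coordinate. Since $g^*f^*G$ has invariants $(2\mu(G),4\Delta(G))$, repeated use of Proposition \ref{tensor} gives the following result.

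\begin{corollary}\label{translate}
We have $\cS_N+\cT_N\subset\cS_N$.
\end{corollary}

\section{Cokernel bundles of small slope}
In this section we assume $N\ge3$, and we show that $\cT_N$ contains many short vectors. We begin with a well known argument on Farey neighbours.

\begin{lemma}\label{farey}
Let $A$ and $B$ be stable bundles such that $c_1(B)\rk A-c_1(A)\rk B=1$. Then the middle term of any non-split extension
\[
0\rightarrow A\rightarrow C\rightarrow B\rightarrow0
\]
is stable.
\end{lemma}
\begin{proof}
Otherwise $C$ has a stable saturated subsheaf $S$ with $\rk S<\rk C$ and $\mu(S)\ge\mu(C)$. Since $\mu(S)>\mu(A)$, the map $S\to B$ is nonzero, and therefore $\mu(S)\le\mu(B)$. By hypothesis, any fraction strictly between $\mu(A)$ and $\mu(B)$ has denominator at least $\rk A+\rk B$. Hence $\mu(S)=\mu(B)$. By stability, $S\to B$ is injective and $\rk S=\rk B$. As $S$ is reflexive, this map is an isomorphism, and the extension splits.
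\end{proof}

\begin{proposition}\label{arc}
Let $d,j\ge1$, put $r=dj+1$ and $r'=(d+1)j+1$, and assume that
\begin{equation}\label{range}
r\ge N,\qquad r'\le\binom{N+d}{N}-2.
\end{equation}
Let $I$ be the interval $\big[\frac dr,\frac{d+1}{r'}\big]$, which has length $\frac1{rr'}$. Then there is an affine function $L$ such that $\varphi(x)=\frac{x^2}2+L(x)$ satisfies
\[
(x,\varphi(x))\in\cS_N\qquad\text{and}\qquad 0<\varphi(x)\le\frac{x^2+(d+1)x}{2}
\]
for every $x\in I\cap\QQ$.
\end{proposition}
\begin{proof}
We say that a bundle has type $(a,b)$ if it has a resolution \eqref{res} with $t=a(r+1)+b(r'+1)$. Its Chern character is then $a\ch(G_{d,r})+b\ch(G_{d+1,r'})$. Hence $\ch_2/\rk$ is an affine function $-L$ of the slope. When $(a,b)$ runs through the coprime pairs of non-negative integers, the slope runs through $I\cap\QQ$. In view of \eqref{smalldelta}, it suffices to find a stable bundle of each such type.

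We use induction on $a+b$. The types $(1,0)$ and $(0,1)$ are given by Theorem \ref{syz}. Any other coprime pair is a sum $(a_1,b_1)+(a_2,b_2)$ of pairs of non-negative integers with $a_1b_2-a_2b_1=1$. Let $A$ and $B$ be stable bundles of types $(a_1,b_1)$ and $(a_2,b_2)$, and let $t_1,t_2$ be the corresponding values of $t$. Since $(d+1)r-dr'=1$, we have
\[
c_1(B)\rk A-c_1(A)\rk B=a_1b_2-a_2b_1=1.
\]

Let us check that $\Ext^1(B,A)\ne0$. Put $w=\binom{N+d}{N}$. Since $N\ge3$, the resolution of $A$ gives $\HH^1(A)=0$, $\hh^0(A)=t_1$ and
\[
\hh^0(A(d+1))\ge\hh^0(A(d))=t_1w-a_1>t_1(w-1).
\]
The resolution of $B$ gives an exact sequence
\[
\HH^0(A)^{t_2}\rightarrow\HH^0(A(d))^{a_2}\oplus\HH^0(A(d+1))^{b_2}\rightarrow\Ext^1(B,A).
\]
By \eqref{range} we have $t_2\le(a_2+b_2)(w-1)$, so the first map is not surjective.

Thus there is a non-split extension $C$ of $B$ by $A$, and it is stable by Lemma \ref{farey}. Since $\HH^1(A)=0$, the map $\OO^{t_2}\to B$ lifts to $C$. We obtain a surjection $\OO^{t_1+t_2}\to C$, whose kernel is an extension of two sums of line bundles and hence is their direct sum. So $C$ has type $(a,b)$.
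\end{proof}

We first use these arcs to change the discriminant without changing the slope.

\begin{proposition}\label{vertical}
For every rational $\eta\ge0$ we have $(0,\eta)\in\cT_N$.
\end{proposition}
\begin{proof}
Take $I$ and $\varphi$ as in Proposition \ref{arc}, and write $I=[x_0-e,x_0+e]$. For rational $u$ with $|u|\le e$, the set $\cT_N$ contains the vectors
\[
\big(2(x_0+u),\,4\varphi(x_0+u)\big),\qquad
\big(2(x_0-u),\,4\varphi(x_0-u)\big),\qquad
\big(-2x_0,\,4\varphi(x_0)\big).
\]
Since $\varphi(x_0+u)+\varphi(x_0-u)=2\varphi(x_0)+u^2$, the sum of the first two vectors and twice the third is $(0,16\varphi(x_0)+4u^2)$. By Lagrange's theorem, every rational number in $[0,e^2]$ is a sum of four rational squares, and each of them is at most $e^2$. Hence $(0,\eta)\in\cT_N$ for all rational $\eta$ in the interval
\[
J=\big[\,64\varphi(x_0),\ 64\varphi(x_0)+4e^2\,\big].
\]

Now choose $j=\lfloor d^{3/2}\rfloor$ and let $d$ grow. Condition \eqref{range} holds for large $d$, because $N\ge3$. Moreover $I\subset(0,1/j)$, so $\varphi(x_0)$ and $e$ tend to $0$. We thus get intervals $J$ of positive length inside $(0,\varepsilon)$, for every $\varepsilon>0$.

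Given a rational $\eta>0$, choose such an interval $J\subset(0,\eta)$. Then choose $\eta'>0$, smaller than the length of $J$, with $(0,\eta')\in\cT_N$. For some integer $m\ge0$ we have $\eta-m\eta'\in J$, and the claim follows.
\end{proof}

Next we estimate the cost of changing the slope.

\begin{proposition}\label{horizontal}
If $N\ge12$, then for every rational $\varepsilon\ge0$ we have
\[
\Big(\varepsilon,\ 4\varepsilon+\frac{520}{N^2}\Big)\in\cT_N.
\]
For any $N\ge3$ there is a constant $c_N$ such that $(\varepsilon,c_N)\in\cT_N$ for every $\varepsilon\in[0,1]\cap\QQ$.
\end{proposition}
\begin{proof}
Let $N\ge12$ and $n=\lfloor N^2/4\rfloor$, so that $n\ge3N\ge36$. By Theorem \ref{syz}, the bundles $G_{2,\rho}$, of slope $2/\rho$, exist for all integers $\rho$ with $n\le\rho\le2n$. Their slopes go from $1/n$ to $2/n$ by steps smaller than $2/n^2$. Adding multiples of $1/n$, we see that every closed interval in $[1/n,\infty)$ of length at least $2/n^2$ contains a sum of such slopes.

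We apply Proposition \ref{arc} with $d=2$ and $j=\lfloor n/6\rfloor$. Condition \eqref{range} holds, because $j\ge\lfloor N/2\rfloor$ and $r'\le n/2+1$. Moreover
\[
rr'\le\Big(\frac n3+1\Big)\Big(\frac n2+1\Big)\le\frac{n^2}{2},\qquad
\frac3{r'}\le\frac6{n-3}\le\frac7n.
\]
So $I$ has length at least $2/n^2$ and is contained in $(0,7/n]$.

It follows that every rational $z\ge8/n$ is the sum of an element of $I\cap\QQ$ and of slopes of bundles $G_{2,\rho}$. By \eqref{smalldelta}, all the stable bundles involved satisfy $\Delta\le2\mu$. Using Proposition \ref{vertical} we get $(2z,8z)\in\cT_N$, and hence also $(-2z,8z)\in\cT_N$. Therefore $\cT_N$ contains
\[
\Big(\varepsilon+\frac{16}n,\ 4\varepsilon+\frac{64}n\Big)+\Big(-\frac{16}n,\ \frac{64}n\Big)=\Big(\varepsilon,\ 4\varepsilon+\frac{128}n\Big).
\]
Since $128/n\le512/(N^2-1)\le520/N^2$, Proposition \ref{vertical} gives the first statement.

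For the second, fix any interval $I=[x_0-e,x_0+e]$ as in Proposition \ref{arc}, and a rational upper bound $M$ for $\varphi$ on $I$. Using the slopes $x_0+u$ and $-x_0$, and Proposition \ref{vertical}, we get $(2u,8M)\in\cT_N$ for all rational $u$ with $|u|\le e$. We can take $c_N=8mM$, where $m$ is an integer with $2me\ge1$.
\end{proof}

\section{Homogeneous cokernel bundles}
The bundles $\wedge^kQ$ lie on the parabola $\Delta=P_N(\mu)$, but their slopes are $1/N$ apart. In this section we fill the gaps with $\SL(V)$-equivariant cokernel bundles. We need the following form of the criterion of Rohmfeld \cite{Rohmfeld} and Faini \cite{Faini}.

\begin{lemma}\label{homog}
Let $C$ be an $\SL(V)$-equivariant bundle whose nonzero proper invariant subbundles all have slope smaller than $\mu(C)$. Then $C$ is polystable and $(\mu(C),\Delta(C))\in\cS_N$.
\end{lemma}
\begin{proof}
Let $S\subset C$ be a stable saturated subsheaf of maximal slope. Choose a maximal family of translates of $S$ whose sum $S'\subset C$ is direct. The sheaf $S'$ is reflexive and has the same degree as its saturation, so it is saturated. Hence $C/S'$ is torsion-free, and its subsheaves have slope at most $\mu(S)$.

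For any translate $gS$, the map $gS\to C/S'$ is then zero or injective, and by maximality it is zero. So $S'$ is the sum of all the translates of $S$. It is invariant, hence a subbundle, because $\SL(V)$ is transitive on $\PP^N$. Since $\mu(S')\ge\mu(C)$, we conclude that $S'=C$. Thus $S$ is locally free and $\ch(C)$ is a multiple of $\ch(S)$.
\end{proof}

In particular the lemma applies to the irreducible homogeneous bundles, such as $\wedge^kQ$.

\begin{theorem}\label{net}
Let $1\le k\le N$ and $m=N+1-k$. For an integer $b$ with $0\le b\le m$, set $a=N+1-b$ and
\[
y_b=\frac{kb}{m(N+2)-(N+1)b}.
\]
Then there is a polystable bundle $C$ with resolution
\begin{equation}\label{homres}
0\rightarrow\wedge^{k-1}Q\otimes\wedge^{a+1}V\xrightarrow{\ \partial\ }\wedge^kQ\otimes\wedge^aV\rightarrow C\rightarrow0.
\end{equation}
Its invariants form a point of $\cS_N$, and they are
\begin{equation}\label{invariants}
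\mu=\frac{k+y_b}{N},\qquad
\Delta=\frac{N+1}{2(N-1)}\,\mu(1-\mu)+\frac{y_b(y_b+1)}{N(N-1)}.
\end{equation}
\end{theorem}
\begin{proof}
Writing $\bar v$ for the image of $v\in V$ in $Q$, we define
\[
\partial(\alpha\otimes v_0\wedge\dots\wedge v_a)=\sum_{i=0}^a(-1)^i(\alpha\wedge\bar v_i)\otimes v_0\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_a.
\]
This map is equivariant. It respects the filtrations given by the sequences
\[
0\rightarrow(\wedge^{p-1}Q)(-1)\rightarrow\wedge^pV\otimes\OO\rightarrow\wedge^pQ\rightarrow0.
\]
On the two graded pieces it induces, up to sign and twist, the maps
\[
\partial_p:\wedge^{k-1}Q\otimes\wedge^{p+1}Q\rightarrow\wedge^kQ\otimes\wedge^pQ,\qquad p=a-1,\ a,
\]
defined by the same formula.

Up to sign, $\partial_p$ is the raising operator for the action of $\mathfrak{sl}_2$ on $\wedge^\bullet(Q\otimes\CC^2)$, restricted to a space of weight $k-p-2$. Since $a\ge k$, this weight is negative, so $\partial_p$ is injective on every fibre. By Pieri's formula its cokernel $\Sigma_p$ is zero for $p=k-1$ and for $p=N+1$. For $k\le p\le N$ it is the Schur functor of $Q$ with two columns, of lengths $p$ and $k$, which is irreducible of slope $(p+k)/N$. Hence $\partial$ is injective on every fibre, and its cokernel fits into a sequence
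\[
0\rightarrow\Sigma_{a-1}(-1)\rightarrow C\rightarrow\Sigma_a\rightarrow0.
\]

If $a=k$ or $a=N+1$, then $C$ is irreducible and Lemma \ref{homog} applies. Suppose that $k<a\le N$. Then
\[
\mu(\Sigma_{a-1}(-1))=\frac{k+a-1-N}{N}<\frac kN<\mu(\Sigma_a).
\]
A nonzero proper invariant subbundle of $C$ is either $\Sigma_{a-1}(-1)$ or a complement to it. In the second case $\Sigma_{a-1}(-1)$ would be a quotient of $\wedge^kQ\otimes\wedge^aV$. This is impossible, because the latter bundle is semistable of slope $k/N$. So Lemma \ref{homog} applies again.

It remains to compute the invariants. The ratio between the ranks of the first two terms of \eqref{homres} is
\[
\frac km\cdot\frac{b}{N+2-b}=\frac{y_b}{1+y_b}.
\]
Therefore
\[
\frac{\ch(C)}{\rk C}=(1+y_b)\,\frac{\ch(\wedge^kQ)}{\rk\wedge^kQ}-y_b\,\frac{\ch(\wedge^{k-1}Q)}{\rk\wedge^{k-1}Q},
\]
which gives the value of $\mu$. Consider the polynomial
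\[
q(x)=\frac{x^2}{2}-\frac{N+1}{2(N-1)}\,x(1-x),
\]
whose leading coefficient is $\frac N{N-1}$. By Example \ref{wedge},
\[
\frac{\ch_2(C)}{\rk C}=(1+y_b)\,q\Big(\frac kN\Big)-y_b\,q\Big(\frac{k-1}N\Big)
=q(\mu)-\frac{N}{N-1}\cdot\frac{y_b(y_b+1)}{N^2}.
\]
This is equivalent to the formula for $\Delta$.
\end{proof}

\begin{corollary}\label{approx}
Let $\mu$ be a rational number with $0\le\mu\le\frac12$, and let $k=\lfloor N\mu\rfloor$. Then there is a point $(\mu_0,\Delta_0)\in\cS_N$ such that
\[
0\le\mu-\mu_0\le\min\Big\{\frac1N,\ \frac6{N(k+1)}\Big\},\qquad
\Delta_0\le P_N(\mu)+\frac2{N(N-1)}.
\]
\end{corollary}
\begin{proof}
If $k=0$ we take the point $(0,0)$. Let $k\ge1$, and write $N\mu=k+x$ with $0\le x<1$. In the notation of Theorem \ref{net}, we have $b=\beta(y_b)$, where
\[
\beta(y)=\frac{m(N+2)\,y}{k+(N+1)y}.
\]
This function is increasing, with $\beta(0)=0$ and $\beta(k)=m$. Since $k\le N/2$, we have $m\ge\frac12(N+2)$ and $N+1+k\le\frac32(N+2)$. Hence, for $0\le y\le1$,
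\[
\beta'(y)=\frac{km(N+2)}{(k+(N+1)y)^2}\ge\frac{2k}{9}.
\]
Choose $b=\lfloor\beta(x)\rfloor$. Then $0\le b\le m$ and $0\le y_b\le x$, and
\[
x-y_b\le\min\Big\{1,\frac9{2k}\Big\}\le\frac6{k+1}.
\]
The point \eqref{invariants} has the required properties, because $y_b(y_b+1)<2$ and $P_N$ is increasing on $[0,\frac12]$.
\end{proof}

\section{Existence of stable bundles}
We now put the previous results together, first on a fixed projective space and then for growing dimension.

\subsection{Fixed dimension}
\begin{theorem}\label{main}
There is a constant $c\ge1$ such that the following statements hold for every $N\ge3$ and every $\mu\in\QQ$.
\begin{enumerate}
\item[\rm(i)] Every rational number $\Delta>\delta_N(\mu)$ is the discriminant of a stable bundle of slope $\mu$ on $\PP^N$.
\item[\rm(ii)] We have
\[
P_N(\mu)\ \le\ \delta_N(\mu)\ \le\ P_N(\mu)+\frac{c}{N\max\{1,N\|\mu\|\}}.
\]
\end{enumerate}
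For $N\ge12$, statement {\rm(ii)} holds with $c=330$.
\end{theorem}
\begin{proof}
If $\Delta>\delta_N(\mu)$, there is a point $(\mu,\Delta')\in\cS_N$ with $\Delta'<\Delta$. By Proposition \ref{vertical} we have $(0,\Delta-\Delta')\in\cT_N$, and (i) follows from Corollary \ref{translate}.

The lower bound in (ii) is Proposition \ref{lower}. For the upper bound we may assume, after twisting and dualizing, that $0\le\mu\le\frac12$. Take $k$ and $(\mu_0,\Delta_0)$ as in Corollary \ref{approx}, and let $\varepsilon=\mu-\mu_0$.

Suppose that $N\ge12$. By Proposition \ref{horizontal} and Corollary \ref{translate},
\[
\delta_N(\mu)\le\Delta_0+4\varepsilon+\frac{520}{N^2}\le P_N(\mu)+\frac{24}{N(k+1)}+\frac{523}{N^2}.
\]
Since $k+1\le\frac N2+1\le\frac7{12}N$, the last term is at most $\frac{306}{N(k+1)}$. As $k+1\ge\max\{1,N\mu\}$, we obtain (ii) with $c=330$.

For $3\le N\le11$, the second part of Proposition \ref{horizontal} gives $\delta_N(\mu)\le\Delta_0+c_N$. These finitely many dimensions are covered by enlarging $c$.
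\end{proof}

For the slopes of the bundles $\wedge^kQ$ no error term is needed.

\begin{corollary}\label{exact}
Let $N\ge3$, and let $\mu,\Delta\in\QQ$ with $N\mu\in\ZZ$. Then there is a stable bundle on $\PP^N$ with slope $\mu$ and discriminant $\Delta$ if and only if $\Delta\ge P_N(\mu)$.
\end{corollary}
\begin{proof}
By Example \ref{wedge} and Lemma \ref{homog} we have $(\mu,P_N(\mu))\in\cS_N$. Now apply Proposition \ref{lower} and Theorem \ref{main}(i).
\end{proof}

\begin{example}
The discriminants of the stable bundles of slope $\frac13$ on $\PP^3$ are exactly the rational numbers $\Delta\ge\frac29$. For $N\ge4$ even, those of the stable bundles of slope $\frac12$ are exactly the rational numbers $\Delta\ge\frac{N+1}{8(N-1)}$.
\end{example}

\begin{remark}
Theorem \ref{main}(i) and Corollary \ref{exact} fail on $\PP^2$. There the bundle $Q$ has invariants $(\frac12,\frac38)$, and by \cite{DLP} every other stable bundle of slope $\frac12$ has $\Delta\ge\frac58$.
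\end{remark}

\subsection{Growing dimension}
\begin{theorem}\label{limit}
For $\mu,\Delta\in\QQ$ the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] for some $N\ge2$ there is a stable bundle on $\PP^N$ of rank at least two, with slope $\mu$ and discriminant $\Delta$,
\item[\rm(ii)] such a bundle exists for all sufficiently large $N$,
\item[\rm(iii)] $\Delta>\frac12\,\theta(\mu)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (i). Notice that
\begin{equation}\label{expand}
P_N(\mu)=\frac{\theta(\mu)}2+\frac{\theta(\mu)}{N-1}.
\end{equation}
Hence (i) implies (iii), by the first part of Proposition \ref{lower} if $\mu\notin\ZZ$, and by its second part if $\mu\in\ZZ$.

Assume (iii). By Theorem \ref{main}(ii), $\delta_N(\mu)$ tends to $\frac12\theta(\mu)$ as $N$ grows. So $(\mu,\Delta)\in\cS_N$ for all large $N$, by Theorem \ref{main}(i). The rank is at least two because $\Delta>0$.
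\end{proof}

The error term in Theorem \ref{main} is small enough to locate the dimension where a pair first appears.

\begin{corollary}\label{threshold}
Let $\mu\in\QQ\setminus\ZZ$ and $\theta=\theta(\mu)$. Let $\Delta>\theta/2$ be rational, and set
\[
N_0=\frac{2\Delta+\theta}{2\Delta-\theta}.
\]
A stable bundle with slope $\mu$ and discriminant $\Delta$ does not exist on $\PP^N$ if $2\le N<N_0$, and it exists if $N\ge N_0+c/\theta^2$.
\end{corollary}
\begin{proof}
We have $N_0>1$ and $\Delta=\frac\theta2+\frac\theta{N_0-1}$. By \eqref{expand},
\[
\Delta-P_N(\mu)=\frac{\theta\,(N-N_0)}{(N_0-1)(N-1)}.
\]
If $N<N_0$ this is negative, and we conclude by Proposition \ref{lower}. If $N\ge N_0+c/\theta^2$, then $N\ge3$ and
\[
\Delta-P_N(\mu)>\frac{c}{\theta N^2}\ge\frac{c}{N^2\|\mu\|}.
\]
By Theorem \ref{main} we get $\Delta>\delta_N(\mu)$, and the bundle exists.
\end{proof}

\end{document}
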